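\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{\sffamily #1}\ }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Dynamic Conflict-Free Colorings from Overlapping Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the results of De Berg and Markovic on maintaining
a conflict-free coloring (CF-coloring) under insertions and deletions.
\begin{itemize}
\item Their general theorem turns a static unimax coloring with $\gamma(n)$ colors
that admits weak deletions, at $r(n)$ recolorings each, into a fully-dynamic
CF-coloring. We derive it from one rule: keep several overlapping static colorings,
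let each release its objects from the highest color downwards, and color every
object according to the newest coloring that has released it.
This gives $O(\log n)$ recolorings per insertion and $O(r(8n)+1)$ per deletion,
as in their theorem, and it saves a factor $\log n$ in the number of colors.
For example, $O(\log^2 n)$ colors suffice for disks under insertions, and
$O(\sqrt n\log n)$ colors for points with respect to rectangles under
insertions and deletions.
\item Their bounds for unit squares and rectangles follow from a single
observation about lowest common ancestors.
\end{itemize}
\end{abstract}

\section{Introduction}
A mobile client can use a base station only if no other station within reach
transmits on the same frequency. Since frequencies are scarce, one would like to
serve every client in the covered area with as few of them as possible.
Even \emph{et al.}~\cite{even} and Smorodinsky~\cite{thesis} modeled this task as the
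following coloring problem.

Let $S$ be a set of $n$ objects in the plane. For a point $q$ and a subset
$A\subseteq S$, write $A_q$ for the set of objects in $A$ that contain~$q$.
A coloring of $S$ is \emph{conflict-free}, or a \emph{CF-coloring}, if in every
non-empty set $S_q$ some color occurs exactly once. It is \emph{unimax} if the
colors are integers and the largest color in every non-empty $S_q$ occurs exactly once.
In the dual problem the objects are points, $q$ is a range, and $A_q:=A\cap q$.
We call $q$ a \emph{query} in both cases.
\medskip

In the static setting, $O(\log n)$ colors suffice for disks~\cite{even}, and
Har-Peled and Smorodinsky~\cite{hs} extended this to other objects of small union
complexity. The online setting, where objects arrive one at a time, was studied by
Chen \emph{et al.}~\cite{chen,cks} and Bar-Noy \emph{et al.}~\cite{barnoy}, among others;
see the survey~\cite{survey}. De Berg \emph{et al.}~\cite{intervals} considered both
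insertions and deletions, for intervals on a line. Here the algorithm may change the
colors of existing objects, and one bounds the number of such \emph{recolorings} per update.

De Berg and Markovic~\cite{bm} gave the first fully-dynamic results in the plane.
They treat unit squares and certain rectangles directly, and they prove a general
theorem, which is our main concern. Let $\F$ be a family in which any $m$ objects have
a unimax coloring with $\gamma(m)$ colors. These colorings admit \emph{weak deletions}
if the $m$ objects can then be deleted one by one, in any order and with at most $r(m)$
recolorings each, such that the coloring stays unimax and never has more than $\gamma(m)$
colors. The functions $\gamma$ and $r$ are assumed non-decreasing. The theorem says that
one can then maintain a CF-coloring of a set $S\subseteq\F$ with
\[
O\Big(\sum_{i=0}^{k}\gamma(2^i)\log n\Big)\ \text{ colors, where } k=\Theta(\log n),
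\]
using $O(\log n)$ recolorings per insertion and $O(r(8n)+1)$ per deletion.
For insertions alone, where weak deletions are not needed, they obtain
$O(\gamma(n)\log^2 n)$ colors and $\lceil\log n\rceil$ recolorings.
Their proof, the only one we know of, partitions $S$ into sets that migrate upwards and
downwards between size classes. It uses four states per set, six invariants, and
$\Theta(\log n)$ color sets per size class.

\mypara{Our contributions.}
In Section~\ref{sec:general} we give a short, self-contained proof of the general
theorem, with the factor $\log n$ removed from the number of colors
(Theorem~\ref{thm:main}). The insertion-only bound improves in the same way
(Theorem~\ref{thm:ins}).

The simplification comes from giving up the partition. We keep overlapping
\emph{blocks}, each with a static coloring and a counter, and we define the actual
coloring as a function of these. The result is conflict-free for \emph{any} collection of
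blocks and \emph{any} counter values, provided that every object gets a color.
So there are no migrations to track and nothing to repair after a deletion.
What remains is to decide when blocks are created and discarded, and for this
the classical schedules for dynamizing data structures can be used.

Those schedules are the logarithmic method of Bentley and Saxe~\cite{bs}, in the
worst-case form of Overmars and van Leeuwen~\cite{ovl}, and global
rebuilding~\cite{ovl,overmars}. Barba \emph{et al.}~\cite{barba} used similar schedules for
proper colorings of graphs. The idea of introducing a unimax coloring from its highest
color downwards is due to De Berg and Markovic~\cite{bm}, who also start from the
logarithmic method. What we add is the rule that combines overlapping blocks.

Section~\ref{sec:squares}, which is independent of the rest, reproves the results
of~\cite{bm} on squares and rectangles. There the coloring is essentially theirs, and only
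the analysis is shorter.

Throughout, $S$ is initially empty, $n$ is its current size, logarithms are binary, and
all bounds are worst-case.

\section{A General Technique Based on Overlapping Blocks}\label{sec:general}
Let $\F$ and $\gamma$ be as above. We first explain how a collection of blocks defines a
coloring. We then describe which blocks to keep, first for insertions and then for
arbitrary updates. No geometry is used until the applications, so the technique works
for abstract hypergraphs too.

\subsection{A Subroutine: Coloring from Blocks}
A \emph{block of level $i$} is a set $B\subseteq S$ that has at most $2^i$ objects when it
is created, and that never gains objects. It carries a unimax coloring $\varphi_B$ of $B$
with at most $\gamma(2^i)$ colors, computed at its creation, and an integer
\emph{counter} $w_B\geq 0$. Sort $B$ by increasing value of $\varphi_B$, breaking ties by
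insertion time. The block \emph{holds back} the first $w_B$ objects in this order
(all of them if $w_B\geq|B|$) and \emph{releases} the others.
It is \emph{ready} if $w_B=0$. We color $S$ by the following rule.
\begin{quote}
An object $s$ has color $(B,\varphi_B(s))$, where $B$ is the most recently created block
that releases~$s$.
\end{quote}
We will always keep every object in some ready block, so that every object has a color.

\begin{lemma}\label{le:cf}
The rule yields a CF-coloring.
\end{lemma}
\begin{proof}
Suppose $S_q\neq\emptyset$. Let $B$ be the newest block that releases an object
of~$S_q$, and let $s$ be the unique object of $B_q$ that maximizes~$\varphi_B$.
Then $s$ comes last among the objects of $B_q$ in the sorted order. Since $B$ releases
some object of $B_q$, it releases~$s$. No newer block does, so $s$ has color
$(B,\varphi_B(s))$. Any other object of $S_q$ with this color would lie in $B_q$ and have
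the same value of $\varphi_B$, which is impossible.
\end{proof}

To delete an object from $S$ we perform a weak deletion in every block that contains it,
and we leave all counters as they are. The next lemma gives the cost of this and of the
other operations that we need.

\begin{lemma}\label{le:cost}\leavevmode
\begin{enumerate}
\item[(i)] Creating a block $B$ with $w_B\geq|B|$ causes no recoloring. Neither does
discarding a block whose objects all lie in a newer ready block.
\item[(ii)] Decreasing a counter by one causes at most one recoloring.
\item[(iii)] A weak deletion in a block of level $i$ causes at most $2r(2^i)+1$ recolorings.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) the block in question determines the color of no object, and in (ii) at most one
more object is released. In (iii) an object can change color only if its value of
$\varphi_B$ changes or if its status in $B$ (held back or released) changes.
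The weak deletion removes one object from the sorted order and gives new values to at most
$r(2^i)$ objects. Apply these changes one at a time. Removing an object from the order,
or moving it to another position, changes the status of at most one other object.
Hence at most $2r(2^i)+1$ of the remaining objects are affected.
\end{proof}

\subsection{Handling Insertions}
A \emph{ladder} is a collection of blocks, initially empty, into which an object $s$ is
inserted as follows.
\begin{enumerate}
\item Decrease the counter of each non-ready block of the ladder by one. When a block
becomes ready, discard the two blocks from which it was made.
\item Create the ready block $\{s\}$ on level~0.
\item For each level $i$ that has two unpaired ready blocks, \emph{pair} them: create their
union as a new block on level $i+1$, with counter $2^{i+1}$. The two paired blocks
are kept for now.
\end{enumerate}
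These steps never look at the size of a block. Deletions therefore have no influence on the
timing, and a block that has lost all its objects is treated like any other.

\begin{lemma}\label{le:ladder}
After $t\geq1$ insertions into a ladder, mixed with any deletions, the following holds.
\begin{enumerate}
\item[(i)] Each object of the ladder lies in one ready block and at most one other
block of the ladder.
\item[(ii)] All blocks have level at most $\log t$. Each level has at most four blocks,
of which at most one is not ready.
\end{enumerate}
\end{lemma}
\begin{proof}
The ready blocks partition the objects of the ladder, and each non-ready block is the union
of its own pair of ready blocks. Indeed, the three steps and deletions all preserve this
property. This gives~(i).

A block of level $i$ stems from $2^i$ different insertions, so $i\leq\log t$.
We claim that consecutive blocks of level $i$ become ready exactly $2^i$ insertions apart.
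For $i=0$ this is Step~2. If it holds for level $i$, then the blocks of level $i+1$ are
created $2^{i+1}$ insertions apart, and each becomes ready $2^{i+1}$ insertions after its
creation. This proves the claim. It also shows that a block becomes ready, in Step~1, before
the next block on its level is created, in Step~3. So a level has at most one non-ready block.
Besides that, it has at most two paired blocks, namely those of the non-ready block one level
up, and at most one unpaired ready block.
\end{proof}

A single ladder solves the insertion-only problem.

\begin{theorem}\label{thm:ins}
Suppose that any $m$ objects from $\F$ have a unimax coloring with $\gamma(m)$ colors,
where $\gamma$ is non-decreasing. Then a CF-coloring of a set $S\subseteq\F$ can be
maintained under insertions with at most
$4\sum_{i=0}^{\lfloor\log n\rfloor}\gamma(2^i)=O(\gamma(n)\log n)$ colors and at most
$\lfloor\log n\rfloor$ recolorings per insertion.
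\end{theorem}
\begin{proof}
By Lemmas~\ref{le:cf} and~\ref{le:ladder} the coloring is conflict-free and has the stated
number of colors. By Lemma~\ref{le:cost} an insertion costs at most one recoloring for each
counter that it decreases, and there is at most one such counter on each of the levels
$1,\ldots,\lfloor\log n\rfloor$.
\end{proof}

\mypara{Application: Objects of Small Union Complexity.}
If the union of any $m$ objects from $\F$ has complexity at most $m\beta(m)$, with $\beta$
non-decreasing, then we may take $\gamma(m)=O(\beta(m)\log m)$~\cite{hs}.
For disks and pseudodisks $\beta$ is constant. Theorem~\ref{thm:ins} gives the following
bound, where~\cite{bm} has $O(\beta(n)\log^3 n)$ colors.

\begin{corollary}
For such a family, a CF-coloring with $O(\beta(n)\log^2 n)$ colors can be maintained under
insertions with at most $\lfloor\log n\rfloor$ recolorings per insertion.
\end{corollary}

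\subsection{Handling Insertions and Deletions}
A ladder already supports deletions, but its height depends on the number of past
insertions and not on~$n$. We therefore divide the updates into \emph{phases}.
At the start of a phase we create a block $G$ consisting of all of $S$, with counter $|S|$,
on the lowest level $i\geq0$ with $2^i\geq|S|$. We call $G$ the \emph{snapshot} of the phase.
We also start a new, empty ladder. An update is handled as follows.
\begin{enumerate}
\item For an insertion, insert the object into the ladder of the current phase.
For a deletion, perform a weak deletion in every block that contains the object.
\item Decrease the counter of $G$ by two, or to zero if it is less than two.
\item If $G$ is ready, discard all blocks older than $G$ and start the next phase.
\end{enumerate}
Thus the existing blocks are the snapshots and the ladder blocks of the current and the
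previous phase. The previous ladder receives deletions only.
The blocks discarded in Step~3 are subsets of $G$, because their objects were
present when $G$ was created.

\begin{lemma}\label{le:phase}
Let $n\geq1$ and $k:=\lfloor\log n\rfloor+3$.
\begin{enumerate}
\item[(i)] Each object lies in at most three blocks, at least one of which is ready.
\item[(ii)] All blocks have level at most $k$, and each level has at most ten blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
An object inserted in the current or the previous phase lies in a ready block of that
phase's ladder, in at most one other block of that ladder, and possibly in the current
snapshot. Any other object lies in just the two snapshots, and the older of them is ready.
This proves~(i).

A phase that starts with $m$ objects lasts $\max(1,\lceil m/2\rceil)$ updates, so up to and
including its end there are at least $\lfloor m/2\rfloor$ objects. If the current phase started
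with $m$ objects and the previous one with $m'$, we thus have $m\leq 2n+1$ and
$m'\leq 2m+1\leq 4n+3<2^k$. Hence both snapshots have level at most $k$, and both ladders
have received at most $2^k$ insertions. Now (ii) follows from Lemma~\ref{le:ladder},
since $4+4+2=10$.
\end{proof}

We arrive at the main theorem.

\begin{theorem}\label{thm:main}
Suppose that any $m$ objects from $\F$ have a unimax coloring with $\gamma(m)$ colors that
admits weak deletions at $r(m)$ recolorings each, where $\gamma$ and $r$ are non-decreasing.
Then a CF-coloring of a set $S\subseteq\F$ can be maintained under insertions and deletions
with at most
\[
10\sum_{i=0}^{k}\gamma(2^i)\ \text{ colors, where } k=\lfloor\log n\rfloor+3,
\]
using at most $k+2$ recolorings per insertion and at most $6r(8n)+5$ per deletion.
\end{theorem}
\begin{proof}
By Lemmas~\ref{le:cf} and~\ref{le:phase} the coloring is conflict-free and has the stated
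number of colors. We count recolorings with Lemma~\ref{le:cost}. In Step~1, an insertion
decreases at most $k$ counters, and a deletion performs at most three weak deletions, each
costing at most $2r(2^k)+1\leq 2r(8n)+1$. Step~2 costs at most two recolorings, and
Step~3 costs none.
\end{proof}

\noindent\emph{Remark.}
If colors are to be small integers rather than pairs, reserve ten disjoint palettes of size
$\gamma(2^i)$ for each level $i$, in order of level, and let a new block take a free palette of
its level. One is always free, because every procedure above discards blocks before it
creates any.

\mypara{Application: Points with Respect to Axis-Parallel Rectangles.}
We recall the static coloring from~\cite{bm}, with a slightly simpler deletion rule.
By the Erd\H{o}s--Szekeres theorem~\cite{es}, any $m$ points contain a sequence of at least
$\sqrt m$ points that is monotone in both coordinates. Removing it lowers the square root of
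the number of points by at least $1/2$, so the points split into at most $2\sqrt m$ monotone
sequences. A rectangle meets each sequence in a run of consecutive points.
Give every sequence its own interval of $\lfloor\log m\rfloor+1$ colors, and give its
$j$-th point the $(e+1)$-st of these, where $2^e$ is the largest power of two dividing~$j$.
Every run then has a unique maximum, so the coloring is unimax.

To delete a point $p$, give its predecessor in the sequence, if there is one, the larger of
their two colors. A run containing the predecessor now has the unique maximum color that the
same run together with $p$ had before, and all other runs are unchanged.
So $\gamma(m)=O(\sqrt m\log m)$ and $r(m)=1$. Theorem~\ref{thm:main} gives the
following bound, where~\cite{bm} has $O(\sqrt n\log^2 n)$ colors.

\begin{corollary}
A CF-coloring of points with respect to axis-parallel rectangles can be maintained with
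$O(\sqrt n\log n)$ colors, using $O(\log n)$ recolorings per insertion and $O(1)$ per deletion.
\end{corollary}

\section{Unit Squares and Rectangles}\label{sec:squares}
We now color closed axis-parallel rectangles with respect to points.
We first treat rectangles with a common point and then reduce to that case.

\subsection{A Subroutine: Rectangles with a Common Point}
Let $R$ be a set of at most $n$ rectangles that contain the origin, ordered by some key.
As in~\cite{bm}, we store them in this order in the leaves of a red-black tree.
An internal node of height $h$ hands out the four \emph{labels} $4h,\ldots,4h+3$:
in each of its two subtrees, one label goes to the rectangle with the highest top edge and
one to the rectangle with the lowest bottom edge. All ties are broken by insertion time.
The color of a rectangle is its largest label, or $0$ if it has none.

Call a point $q$ \emph{one-sided} if the rectangles met by the vertical line through $q$
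form a prefix or a suffix of the order.

\begin{lemma}\label{le:lca}
This coloring has $O(\log n)$ colors, and an update causes $O(\log n)$ recolorings.
If $q$ is one-sided and $R_q\neq\emptyset$, then the largest color in $R_q$ is unique.
\end{lemma}
\begin{proof}
The tree has height $O(\log n)$. An update adds or removes a leaf together with its parent
and performs $O(1)$ rotations~\cite{clrs}, so it changes the subtrees of only $O(\log n)$ nodes.
All other nodes hand out their labels as before. This proves the two bounds.

Let $q$ be one-sided with $|R_q|\geq2$. Let $v$ be the lowest common ancestor of the leaves
storing $R_q$, and let $h$ be its height. Both subtrees of $v$ contain a member of $R_q$.
Since $q$ is one-sided, the vertical line through $q$ meets all rectangles in one of these
subtrees. In that subtree, $q$ lies in the rectangle with the highest top edge if $q$ is on or
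above the $x$-axis, and in the one with the lowest bottom edge otherwise.
So the largest color $c$ in $R_q$ is at least $4h$. A member of $R_q$ can receive the label
$c$ only from a node on the path from $v$ to the root. Only one node on this path has height
$\lfloor c/4\rfloor$, and it gives the label $c$ to only one rectangle.
\end{proof}

For unit squares ordered by their left edges, every point is one-sided, so
Lemma~\ref{le:lca} gives a CF-coloring with $O(\log n)$ colors. For arbitrary rectangles,
ordering by left edges makes all points to the left of the $y$-axis one-sided, and ordering
by right edges does so for all other points. Giving each rectangle the pair of its two colors
yields a CF-coloring with $O(\log^2 n)$ colors.

\subsection{Removing the Common Point}
We use the reductions of~\cite{bm}. Each rectangle is assigned a \emph{pivot}, which is a point
inside it, and a \emph{class}, such that rectangles of the same class with different pivots
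are disjoint. Rectangles with the same class and pivot are colored together as above, and each
class has its own palette. This coloring is conflict-free, because the rectangles of one class
that contain a given point all have the same pivot.

\begin{theorem}[De Berg and Markovic~\cite{bm}]
With $O(\log n)$ recolorings per insertion or deletion, one can maintain a CF-coloring with
\begin{enumerate}
\item[(i)] $O(\log n)$ colors for unit squares;
\item[(ii)] $O(\log^2 n)$ colors for rectangles with side lengths in $[1,c]$, for constant $c$;
\item[(iii)] $O(\log^2 N\log^2 n)$ colors for rectangles with coordinates in $\{1,\ldots,N\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i) and (ii), let $c$ be an integer, with $c=1$ for unit squares. The pivot $(a,b)$ is the
bottom-left corner with both coordinates rounded up, and the class is $(a,b)$ modulo $c+1$.
The rectangle lies in $(a-1,a+c]\times(b-1,b+c]$, and these boxes are disjoint for different
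pivots of one class. There are $O(1)$ classes.

For (iii), each coordinate of the pivot is the integer divisible by the largest power of two in
the corresponding projection of the rectangle. The class is the pair of exponents.
Between two different odd multiples of $2^e$ lies a multiple of $2^{e+1}$, and no projection
with exponent $e$ contains such a multiple. So rectangles of one class with different pivots are
disjoint. There are $O(\log^2 N)$ classes.
\end{proof}

\section{Concluding Remarks}
Once blocks may overlap, the conflict-free property no longer depends on the schedule by which
they are rebuilt, and the general theorem of~\cite{bm} reduces to counting blocks.
Since a constant number of blocks per level is enough, the bound on the number of colors
drops by a logarithmic factor. Our technique, like that of~\cite{bm}, needs weak deletions to
be fully dynamic, so for disks it handles insertions only. It would be interesting to know
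whether disks admit a fully-dynamic CF-coloring with polylogarithmically many colors and
recolorings.

\end{document}
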